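\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\SSS}{\mathbb S}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bU}{\mathbf U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A Short Proof of the Sharp Asymptotics for $q$-Norms]{A Short Proof of the Sharp Asymptotics for $q$-Norms\\ of Random Vectors in High-Dimensional $\ell_p^n$-Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann obtained asymptotics of Bahadur--Ranga Rao type for the upper tail of the $q$-norm of a random vector that is uniform in the $\ell_p^n$-ball or follows the cone measure on its boundary, where $1\le q<p<\infty$. We give a short, self-contained proof of both results, valid for all $0<q<p<\infty$. After a change of measure, the deviation event in the ball is a fixed quadrant for a centred planar random walk, and the sphere is reduced to the same computation by conditioning on a thin shell. The argument gives the prefactors in closed form and corrects the one originally stated for the sphere.
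\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $\ell_p^n$-balls $\B_p^n$ are basic examples in asymptotic geometric analysis, and many questions about their volume can be phrased in terms of the $q$-norm of a random point. Schechtman and Zinn \cite{SZ} proved concentration inequalities for this norm. Schechtman and Schmuckenschl\"ager \cite{SS} used its law of large numbers to find a threshold for the volume of the intersection of two such balls, and Schmuckenschl\"ager \cite{Sch} settled the critical case by a central limit theorem. Kabluchko, Prochno and Th\"ale \cite{KPT} then proved a large deviation principle, which gives the tail probabilities on the logarithmic scale.

Sharp large deviation estimates, which go back to Bahadur and Ranga Rao \cite{BR}, give the probabilities themselves up to a factor $1+o(1)$. Liao and Ramanan \cite{LR} proved such estimates for projections of $\ell_p^n$-balls, and Kaufmann \cite{Kau} did so for the $q$-norm with $1\le q<p<\infty$, both on the sphere and in the ball. His proof locates the minimizer of the rate function on the deviation set and discards the rest of that set by the large deviation principle. It then integrates a saddle point approximation of a density, using a curvature formula of Andriani and Baldi \cite{AB} for the sphere and an expansion of Breitung and Hohenbichler \cite{BH} for the ball.

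Two later works offer other routes. Fr\"uhwirth and Prochno \cite{FP} extended the result for the ball to Orlicz balls. They combine a two-parameter Gibbs measure with an Edgeworth expansion, which they establish by methods of harmonic analysis. Borovkov \cite{Bor} derived exact asymptotics for self-normalized sums from a general multivariate theorem of A.~A.~Borovkov and Mogul'skii. This applies to the sphere once one has checked that the minimizer is unique and that a curvature condition holds there.

We prove both of Kaufmann's theorems by one computation, with no minimization, curvature, density approximation or Edgeworth expansion. The outside tools are Stirling's formula, Fourier inversion and L\'evy's continuity theorem. The starting point, writing volume in terms of a Gibbs measure, is taken from Kabluchko and Prochno \cite{KP}, Barthe and Wolff \cite{BW} and, in its two-parameter form, from \cite{FP}, which is the closest earlier work. Two observations shorten what follows. First, it suffices to know that a multiple of the law of a planar random walk converges weakly after weighting. This is a form of Stone's local limit theorem \cite{Sto}, and we prove it in full by the classical method of test functions with compactly supported Fourier transform \cite{Bre,Dur}. Second, the cone measure is the law of the direction of a uniform point in \emph{any} shell of the ball, and in a thin shell the curved deviation set lies between two rectangular ones.

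One point in the statement has to be changed. The prefactor printed in \cite{Kau} is correct for the ball, but the one for the sphere contains two computational errors, and with it the formula is false in general. We prove the theorem with the correct prefactor; see Proposition \ref{prop:constants} and Remark \ref{rmk:errors}.

Section \ref{sec:prelim} sets up the notation, and Section \ref{sec:main} states the results together with an application to intersection volumes. The change of measure is carried out in Section \ref{sec:rep} and the local limit estimate in Section \ref{sec:llt}. Sections \ref{sec:sphere} and \ref{sec:ball} deduce the theorems for spheres and balls. The Appendix matches our prefactors with those of \cite{Kau}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<q<p<\infty$ are fixed, and $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

\subsection{Distributions on $\ell_p^n$-balls}

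Write $\|x\|_p=(\sum_{i=1}^n|x_i|^p)^{1/p}$, and let $\B_p^n$ and $\SSS_p^{n-1}$ be the corresponding unit ball and unit sphere in $\R^n$. Let $\bU_{n,p}$ be the uniform distribution on $\B_p^n$. The cone measure of a Borel set $A\subset\SSS_p^{n-1}$ is $\bC_{n,p}(A)=\bU_{n,p}(\{\rho x:0\le\rho\le1,\ x\in A\})$. By scaling, a vector $\mathscr Z^{(n)}\sim\bU_{n,p}$ satisfies
\begin{equation}\label{eq:polar}
\Pro\big(\mathscr Z^{(n)}/\|\mathscr Z^{(n)}\|_p\in A,\ \|\mathscr Z^{(n)}\|_p\le\rho\big)=\rho^n\,\bC_{n,p}(A),\qquad 0\le\rho\le1 .
\end{equation}
Thus its direction has law $\bC_{n,p}$ and is independent of its norm.

Put $K_p=2p^{1/p}\Gamma(1+1/p)$ and $c_p=e^{1/p}K_p$. The classical formula $\vol_n(\B_p^n)=(2\Gamma(1+1/p))^n/\Gamma(1+n/p)$ and Stirling's formula give
\begin{equation}\label{eq:vol}
\vol_n(n^{1/p}\B_p^n)=\frac{c_p^n}{\beta_{n,p}},\qquad
\beta_{n,p}:=\Gamma\Big(1+\frac np\Big)\Big(\frac{ep}{n}\Big)^{n/p}=\sqrt{\frac{2\pi n}{p}}\,(1+o(1)).
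\end{equation}

\subsection{The tilted distribution}

Let $Y$ have the generalized Gaussian density $f_p(x)=K_p^{-1}e^{-|x|^p/p}$. Then $\E|Y|^p=1$, and we set $m_{p,q}=(\E|Y|^q)^{1/q}$. For $\tau,y\in\R^2$ define
\[
\Lambda_p(\tau)=\log\E\, e^{\tau_1|Y|^q+\tau_2|Y|^p},\qquad
\Lambda_p^*(y)=\sup_{\tau\in\R^2}\big[\langle\tau,y\rangle-\Lambda_p(\tau)\big].
\]
The convex function $\Lambda_p$ is finite and smooth on $\mathcal D_p=\R\times(-\infty,1/p)$. As in \cite{Kau}, we write $\mathcal J_p=\nabla\Lambda_p(\mathcal D_p)$ and $z^*=(z^q,1)$. For $\tau\in\mathcal D_p$, let $X$ have the density
\[
g_\tau(x)=e^{\tau_1|x|^q+\tau_2|x|^p-\Lambda_p(\tau)}f_p(x).
\]
Differentiation under the integral shows that the gradient and the Hessian of $\Lambda_p$ at $\tau$ are the mean and the covariance matrix of $(|X|^q,|X|^p)$.

\begin{lemma}\label{lem:atoms}
For every $\theta\in\R^2\setminus\{0\}$, the random variable $\theta_1|X|^q+\theta_2|X|^p$ has no atoms. In particular, the Hessian of $\Lambda_p$ is positive definite on $\mathcal D_p$.
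\end{lemma}

\begin{proof}
The derivative of $\theta_1x^q+\theta_2x^p$ has at most one zero in $(0,\infty)$, so this function takes each value at most twice there. Since $X$ has a density, the claim follows.
\end{proof}

From now on, fix $z>m_{p,q}$ with $z^*\in\mathcal J_p$. Let $\tau\in\mathcal D_p$ be the solution of $\nabla\Lambda_p(\tau)=z^*$, which is unique by strict convexity, and let $H$ be the Hessian of $\Lambda_p$ at $\tau$. A critical point of a concave function is a maximum, so
\begin{equation}\label{eq:legendre}
\Lambda_p^*(z^*)=\tau_1z^q+\tau_2-\Lambda_p(\tau).
\end{equation}
We shall use the two numbers
\begin{equation}\label{eq:ab}
a:=\tau_1>0,\qquad b:=1/p-\tau_2>0 .
\end{equation}
Here $b>0$ because $\tau\in\mathcal D_p$. For $a$, note that $\nabla\Lambda_p(0)=(m_{p,q}^q,1)\ne z^*$. Hence $\tau\ne0$, and strict convexity gives $0<\langle\tau,\nabla\Lambda_p(\tau)-\nabla\Lambda_p(0)\rangle=a(z^q-m_{p,q}^q)$.

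\begin{rmk}
Although we do not need it, the assumption on $z$ just says that $m_{p,q}<z<1$ (compare \cite{FP}). Indeed, $z<1$ is necessary by Jensen's inequality. Conversely, for $\lambda\ge0$ let $X_\lambda$ have density proportional to $e^{\lambda(|x|^q/q-|x|^p/p)}f_p(x)$. The exponent is largest exactly at $|x|=1$, so all absolute moments of $X_\lambda$ tend to $1$ as $\lambda\to\infty$. The ratio $(\E|X_\lambda|^q)^{1/q}/(\E|X_\lambda|^p)^{1/p}$ therefore moves continuously from $m_{p,q}$ to $1$. When it equals $z$, the variable $X_\lambda/(\E|X_\lambda|^p)^{1/p}$ has a density $g_\tau$ with $\nabla\Lambda_p(\tau)=z^*$.
\end{rmk}

\section{Main Results}\label{sec:main}

\subsection{Sharp asymptotics on $\SSS_p^{n-1}$ and in $\B_p^n$}

Both prefactors are expressed through
\[
\sigma(z):=a\sqrt{\det H/p}.
\]

\begin{thm}\label{thm:sphere}
Let $0<q<p<\infty$, let $z>m_{p,q}$ satisfy $z^*\in\mathcal J_p$, and let $Z^{(n)}\sim\bC_{n,p}$. Then
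\[
\Pro\big(n^{1/p-1/q}\|Z^{(n)}\|_q>z\big)=\frac{1}{\sqrt{2\pi n}\;\sigma(z)}\,e^{-n\Lambda_p^*(z^*)}\,(1+o(1)).
\]
\end{thm}

\begin{thm}\label{thm:ball}
Let $0<q<p<\infty$, let $z>m_{p,q}$ satisfy $z^*\in\mathcal J_p$, and let $\mathscr Z^{(n)}\sim\bU_{n,p}$. Then
\[
\Pro\big(n^{1/p-1/q}\|\mathscr Z^{(n)}\|_q>z\big)=\frac{1}{\sqrt{2\pi n}\;pb\,\sigma(z)}\,e^{-n\Lambda_p^*(z^*)}\,(1+o(1)).
\]
\end{thm}

In \cite[Theorems 3.1 and 3.2]{Kau}, the constants $\sigma(z)$ and $pb\,\sigma(z)$ are written as $\kappa(z)\xi(z)$ and $\gamma(z)$. With $v=(qz^q/p,1)$ and $\tau^\perp=(-\tau_2,\tau_1)$, define
\begin{align*}
\xi(z)^2&=\langle H\tau,\tau\rangle,\qquad
\kappa(z)^2=1-\frac{\|\tau\|_2^3\;pq(p-q)z^q}{\langle H^{-1}\tau^\perp,\tau^\perp\rangle\,(q^2z^{2q}+p^2)^{3/2}},\\
\gamma(z)^2&=\tau_1^2\,(qz^q\tau_1+1)^2\,\Big[\langle H^{-1}v,v\rangle-\tau_1\frac{q(p-q)z^q}{p^2}\Big]\det H .
\end{align*}
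The following identities are proved in the Appendix. They serve only to translate between the two notations.

\begin{proposition}\label{prop:constants}
We have $\kappa(z)\xi(z)=\sigma(z)$ and $\gamma(z)=pb\,\sigma(z)$.
\end{proposition}

\begin{rmk}\label{rmk:errors}
The function $\gamma$ is exactly that of \cite{Kau}, while $\xi$ and $\kappa$ each contain one correction.

In \cite{Kau}, $\xi(z)^2$ has an extra factor $\det H$. It arises because the expansion of $\int_Dg\,e^{-n\phi}$ in \cite[Proposition 6.1]{Kau} omits the inverse square root of the Hessian determinant of $\phi$; without that factor, doubling $\phi$ and doubling $n$ give different answers. The general formula of \cite[Theorem 4]{Bor} agrees with our $\xi$.

The definition of $\kappa(z)^2$ in \cite{Kau} has $z^{2q}+p^2q^{-2}$ in place of $q^2z^{2q}+p^2$. This comes from a slip in simplifying the curvature $L_D$ in \cite[Section 6]{Kau}.

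The Appendix shows that the uncorrected constant differs from the true one already for $p=2$ and $q=1$.
\end{rmk}

The plan of the proof is as follows. We record a uniform point of the ball by two sums, which measure the excess of its $q$-norm and its distance to the boundary. The probability that this pair lies in a given rectangle is an expectation for a centred random walk (Lemma \ref{lem:rep}), and a local limit theorem evaluates it (Proposition \ref{prop:key}). A quadrant then gives Theorem \ref{thm:ball}, and a thin half-strip gives Theorem \ref{thm:sphere}.

\subsection{Intersection volumes of $\ell_p^n$-balls}

Let $\D_p^n$ be the dilate of $\B_p^n$ of volume one. The application to intersections in \cite[Section 3.2]{Kau} involves a level that depends on $n$. Proposition \ref{prop:key} accommodates this directly and gives a formula with constants independent of $n$.

\begin{cor}
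Let $z$ be as in Theorem \ref{thm:ball} and let $t=zc_q/c_p$. Then
\[
1-\vol_n(\D_p^n\cap t\D_q^n)=\frac{(q/p)^{qaz^q/2}}{\sqrt{2\pi n}\;pb\,\sigma(z)}\,e^{-n\Lambda_p^*(z^*)}\,(1+o(1)).
\]
\end{cor}

\begin{proof}
By \eqref{eq:vol}, the left side equals $\Pro(n^{1/p-1/q}\|\mathscr Z^{(n)}\|_q>z_n)$ with $z_n=z(\beta_{n,q}/\beta_{n,p})^{1/n}$. In the notation of Section \ref{sec:rep}, this is $\Pro(S(W)>u_n)$, where $u_n=n(z_n^q-z^q)\to u:=\frac12qz^q\log(p/q)$. Apply Proposition \ref{prop:key} with $\delta=\infty$ at the levels $u\pm\varepsilon$, and let $\varepsilon\downarrow0$.
\end{proof}

\section{Probabilistic Representation}\label{sec:rep}

For $x\in\R^n$ put
\[
S(x)=\sum_{i=1}^n\big(|x_i|^q-z^q\big),\qquad T(x)=\sum_{i=1}^n\big(1-|x_i|^p\big).
\]
The vector $W:=n^{1/p}\mathscr Z^{(n)}$ is uniform on $n^{1/p}\B_p^n=\{T\ge0\}$. We compare it with independent random variables $X_1,X_2,\dots$ of density $g_\tau$. Let
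\[
V_i=\big(|X_i|^q-z^q,\ 1-|X_i|^p\big),\qquad (S_n,T_n)=V_1+\dots+V_n .
\]
The $V_i$ are centred, since $\nabla\Lambda_p(\tau)=z^*$. Their covariance matrix is $H$ with the off-diagonal signs changed, so its determinant is $\det H$.

\begin{lemma}\label{lem:rep}
For every Borel set $A\subset\R\times[0,\infty)$,
\[
\Pro\big((S(W),T(W))\in A\big)=\beta_{n,p}\,e^{-n\Lambda_p^*(z^*)}\;\E\big[e^{-aS_n-bT_n}\mathbf 1_A(S_n,T_n)\big].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:legendre} and \eqref{eq:ab}, the joint density of $X_1,\dots,X_n$ is
\[
K_p^{-n}\exp\Big(a\sum_i|x_i|^q-b\sum_i|x_i|^p-n\Lambda_p(\tau)\Big)=c_p^{-n}\,e^{n\Lambda_p^*(z^*)}\,e^{aS(x)+bT(x)}.
\]
By \eqref{eq:vol}, the density of $W$ is $c_p^{-n}\beta_{n,p}$ on $\{T\ge0\}$. Taking the quotient of the two densities gives the claim.
\end{proof}

\section{Local Limit Estimate}\label{sec:llt}

The next lemma is a weighted form of Stone's theorem \cite{Sto}. We choose the test function in its proof to be strictly positive with polynomial decay, which makes a separate tail estimate unnecessary.

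\begin{lemma}\label{lem:llt}
Let $F:\R^2\to\R$ be a Borel function that is continuous almost everywhere, and suppose that $(1+y_1^2)(1+y_2^2)F(y)$ is bounded. Then
\[
\lim_{n\to\infty}n\,\E F(S_n,T_n)=\frac{1}{2\pi\sqrt{\det H}}\int_{\R^2}F(y)\,\dint y .
\]
\end{lemma}

\begin{proof}
Let $k(\theta)=(1-|\theta_1|)_+^2(1-|\theta_2|)_+^2$. Two integrations by parts in each variable give
\[
h(y):=\int_{\R^2}e^{i\langle\theta,y\rangle}k(\theta)\,\dint\theta=\prod_{j=1}^2\frac{4(y_j-\sin y_j)}{y_j^3}.
\]
Each factor is continuous, strictly positive and asymptotic to $4y_j^{-2}$ at infinity. Hence $h$ is integrable, and $F/h$ is bounded and continuous almost everywhere. It therefore suffices to prove weak convergence of the finite measures
\[
\mu_n(\dint y):=n\,h(y)\,\Pro\big((S_n,T_n)\in\dint y\big)\qquad\text{to}\qquad\mu(\dint y):=\frac{h(y)\,\dint y}{2\pi\sqrt{\det H}} .
\]
By L\'evy's continuity theorem, this follows if their Fourier transforms converge at every $\omega\in\R^2$. (The case $\omega=0$ gives convergence of the total masses, so the measures may be normalized.)

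Let $\varphi$ and $\Sigma$ be the characteristic function and the covariance matrix of $V_1$. By Fubini's theorem and a change of variables,
\begin{equation}\label{eq:fourier}
\int e^{i\langle\omega,y\rangle}\mu_n(\dint y)=n\int_{\R^2}k(\theta)\,\varphi(\theta+\omega)^n\,\dint\theta
=\int_{\R^2}k\Big(\frac{\theta}{\sqrt n}-\omega\Big)\,\varphi\Big(\frac{\theta}{\sqrt n}\Big)^n\dint\theta .
\end{equation}
Near the origin, $\varphi(\theta)=1-\frac12\langle\Sigma\theta,\theta\rangle+o(\|\theta\|_2^2)$, with $\Sigma$ positive definite. For $\theta\ne0$ we have $|\varphi(\theta)|<1$, since otherwise $\langle\theta,V_1\rangle$ would be concentrated on a countable set, contrary to Lemma \ref{lem:atoms}. As $\varphi$ is continuous, there is thus an $\varepsilon>0$ such that $|\varphi(\theta)|\le e^{-\varepsilon\|\theta\|_2^2}$ on the compact support of $k(\,\cdot-\omega)$.

The last integrand in \eqref{eq:fourier} is therefore bounded in modulus by $e^{-\varepsilon\|\theta\|_2^2}$, and it converges pointwise to $k(-\omega)e^{-\langle\Sigma\theta,\theta\rangle/2}$. By dominated convergence, \eqref{eq:fourier} tends to $2\pi k(-\omega)/\sqrt{\det H}$. This is the Fourier transform of $\mu$, because Fourier inversion gives $\int e^{i\langle\omega,y\rangle}h(y)\,\dint y=(2\pi)^2k(-\omega)$.
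\end{proof}

Both theorems will be read off from the following limit, in which
\[
r_n:=\frac{e^{-n\Lambda_p^*(z^*)}}{\sqrt{2\pi n}\;\sigma(z)} .
\]

\begin{proposition}\label{prop:key}
For $u\in\R$ and $\delta\in(0,\infty]$, with the convention $e^{-\infty}=0$,
\[
\lim_{n\to\infty}\frac{\Pro\big(S(W)>u,\ T(W)\le\delta\big)}{r_n}=e^{-au}\,\frac{1-e^{-b\delta}}{pb}.
\]
\end{proposition}

\begin{proof}
Since $a,b>0$, Lemma \ref{lem:llt} applies to $F(y)=e^{-ay_1-by_2}\mathbf 1\{y_1>u,\ 0\le y_2\le\delta\}$. By Lemma \ref{lem:rep} and \eqref{eq:vol}, the probability equals
\[
\sqrt{\frac{2\pi n}{p}}\;e^{-n\Lambda_p^*(z^*)}\cdot\frac{1}{2\pi n\sqrt{\det H}}\cdot\frac{e^{-au}}{a}\cdot\frac{1-e^{-b\delta}}{b}\,(1+o(1)).
\]
It remains to note that $a\sqrt{p\det H}=p\,\sigma(z)$.
\end{proof}

\section{Proof of the Main Result for $\ell_p^n$-spheres}\label{sec:sphere}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
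By \eqref{eq:polar}, we may take $Z^{(n)}=W/\|W\|_p$. Then $R_n:=n^{1/p-1/q}\|Z^{(n)}\|_q$ is independent of $T(W)$, and
\[
R_n^q=\frac{z^q+S(W)/n}{(1-T(W)/n)^{q/p}} .
\]
Fix $\delta\in(0,\infty)$, let $n>\delta$, and consider the shell $E_n=\{T(W)\le\delta\}$. Again by \eqref{eq:polar},
\[
\Pro(E_n)=1-(1-\delta/n)^{n/p}\longrightarrow1-e^{-\delta/p}.
\]
Since $q<p$, the denominator of $R_n^q$ lies between $1-\delta/n$ and $1$ on $E_n$. Hence, on $E_n$,
\[
S(W)>0\quad\Longrightarrow\quad R_n>z\quad\Longrightarrow\quad S(W)>-z^q\delta .
\]
By independence, it follows that
\[
\Pro\big(S(W)>0,\ E_n\big)\le\Pro(R_n>z)\,\Pro(E_n)\le\Pro\big(S(W)>-z^q\delta,\ E_n\big).
\]
Divide by $r_n\Pro(E_n)$ and apply Proposition \ref{prop:key} to both sides. This gives
\[
\frac{1-e^{-b\delta}}{pb\,(1-e^{-\delta/p})}\le\liminf_{n\to\infty}\frac{\Pro(R_n>z)}{r_n}\le\limsup_{n\to\infty}\frac{\Pro(R_n>z)}{r_n}\le e^{az^q\delta}\,\frac{1-e^{-b\delta}}{pb\,(1-e^{-\delta/p})}.
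\]
Both bounds tend to $1$ as $\delta\downarrow0$.
\end{proof}

\section{Proof of the Main Result for $\ell_p^n$-balls}\label{sec:ball}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
The event $\{n^{1/p-1/q}\|\mathscr Z^{(n)}\|_q>z\}$ is $\{S(W)>0\}$. The theorem is therefore the case $u=0$, $\delta=\infty$ of Proposition \ref{prop:key}.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:constants}]
Let $X$ have density $g_\tau$, which is proportional to $e^{a|x|^q-b|x|^p}$, and put $G=pb|X|^p-qa|X|^q$. For $s\ge0$, integrating the derivative of $x^{s+1}g_\tau(x)$ over $(0,\infty)$ gives
\[
\E\big[|X|^sG\big]=(s+1)\,\E|X|^s .
\]
The case $s=0$ says that $\E G=1$, so $\operatorname{Cov}(|X|^s,G)=s\,\E|X|^s$. Write $\eta=qz^q/p$, so that $v=(\eta,1)$. The cases $s=0$ and $s\in\{q,p\}$ then read
\[
pb=1+qaz^q,\qquad H\begin{pmatrix}-qa\\ pb\end{pmatrix}=p\,v .
\]
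The first identity gives $b=1/p+a\eta$, hence $\tau=a(1,-\eta)$ and $\tau^\perp=av$. The second gives
\[
Q:=\langle H^{-1}v,v\rangle=b-\frac{qa\eta}{p}=\frac1p+\Delta,\qquad\text{where }\Delta:=\frac{aq(p-q)z^q}{p^2}.
\]
Therefore $\gamma(z)^2=a^2(pb)^2(Q-\Delta)\det H=(pb\,\sigma(z))^2$.

For a symmetric invertible $2\times2$ matrix, $\langle H\tau,\tau\rangle=\langle H^{-1}\tau^\perp,\tau^\perp\rangle\det H$, so $\xi(z)^2=a^2Q\det H$. Finally, $\|\tau\|_2^2=a^2(1+\eta^2)$ and $q^2z^{2q}+p^2=p^2(1+\eta^2)$, so $\kappa(z)^2=1-\Delta/Q=1/(pQ)$. The product of these two expressions is $\sigma(z)^2$.
\end{proof}

With the uncorrected definitions described in Remark \ref{rmk:errors}, the same computation gives $\xi(z)^2=a^2Q(\det H)^2$ and $\kappa(z)^2=1-q^3\Delta/Q$. Their product is
\[
\sigma(z)^2\,\big(1-p(q^3-1)\Delta\big)\det H .
\]
For $p=2$ and $q=1$, the extra factor is $\det H$. As $z\downarrow m_{2,1}$, the inverse function theorem shows that $\tau\to0$. Thus $H$ tends to the covariance matrix of $(|Y|,Y^2)$ for a standard Gaussian $Y$, and
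\[
\det H\longrightarrow 2\Big(1-\frac2\pi\Big)-\frac2\pi=2-\frac6\pi\ne1 .
\]
The uncorrected constant is therefore incompatible with Theorem \ref{thm:sphere} for $z$ close to $m_{2,1}$.

\begin{thebibliography}{99}

\bibitem{AB} C. Andriani and P. Baldi, \emph{Sharp estimates of deviations of the sample mean in many dimensions}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 371--385.

\bibitem{BR} R. R. Bahadur and R. Ranga Rao, \emph{On deviations of the sample mean}, Ann. Math. Statist. 31 (1960), 1015--1027.

\bibitem{BW} F. Barthe and P. Wolff, \emph{Volume properties of high-dimensional Orlicz balls}, in: High Dimensional Probability IX, Birkh\"auser, 2023; arXiv:2106.01675.

\bibitem{Bor} K. Borovkov, \emph{On large deviation probabilities for self-normalized sums of random variables}, arXiv:2501.12480 (2025).

\bibitem{Bre} L. Breiman, \emph{Probability}, Addison-Wesley, 1968, Chapter 10.

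\bibitem{BH} K. Breitung and M. Hohenbichler, \emph{Asymptotic approximations for multivariate integrals with an application to multinormal probabilities}, J. Multivariate Anal. 30 (1989), 80--97.

\bibitem{Dur} R. Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019, Section 3.5.

\bibitem{FP} L. Fr\"uhwirth and J. Prochno, \emph{Sharp concentration phenomena in high-dimensional Orlicz balls}, arXiv:2407.15579 (2024).

\bibitem{KP} Z. Kabluchko and J. Prochno, \emph{The maximum entropy principle and volumetric properties of Orlicz balls}, J. Math. Anal. Appl. 495 (2021); arXiv:2007.05247.

\bibitem{KPT} Z. Kabluchko, J. Prochno and C. Th\"ale, \emph{High-dimensional limit theorems for random vectors in $\ell_p^n$-balls}, Commun. Contemp. Math. 21 (2019); arXiv:1709.09470.

\bibitem{Kau} T. Kaufmann, \emph{Sharp asymptotics for $q$-norms of random vectors in high-dimensional $\ell_p^n$-balls}, arXiv:2102.13513 (2021). All numbers and formulas quoted refer to the arXiv version.

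\bibitem{LR} Y.-T. Liao and K. Ramanan, \emph{Geometric sharp large deviations for random projections of $\ell_p^n$ spheres and balls}, arXiv:2001.04053 (2020).

\bibitem{SS} G. Schechtman and M. Schmuckenschl\"ager, \emph{Another remark on the volume of the intersection of two $L_p^n$ balls}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1469, Springer, 1991, 174--178.

\bibitem{SZ} G. Schechtman and J. Zinn, \emph{On the volume of the intersection of two $L_p^n$ balls}, Proc. Amer. Math. Soc. 110 (1990), 217--224.

\bibitem{Sch} M. Schmuckenschl\"ager, \emph{CLT and the volume of intersections of $\ell_p^n$-balls}, Geom. Dedicata 85 (2001), 189--195.

\bibitem{Sto} C. Stone, \emph{A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. 36 (1965), 546--551.

\end{thebibliography}

\end{document}
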